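\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,esint}
\usepackage[margin=2.1cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\capa}{cap}

\title[Weighted maximal function estimates]{Weighted maximal function estimates and self-improvement beyond Poincar\'e inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

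\begin{abstract}
We characterize the weights for which the fractional sharp maximal function is controlled in $L^p$ by the gradient. This answers a question of Kinnunen, Lehrb\"ack, V\"ah\"akangas and Zhong. In $\R^n$ the criterion is a growth condition together with a capacitary inequality that is tested one scale at a time. The estimate self-improves, although the weight need not support a Poincar\'e inequality. We also treat doubling metric measure spaces, and remove the minimality condition from the Keith--Zhong theorem for $\D$-structures.
\end{abstract}

\maketitle

\section{Introduction}

By Muckenhoupt's theorem, the Hardy--Littlewood maximal operator is bounded on a weighted $L^p$ space precisely when the averaging operators at fixed scales are uniformly bounded, and this condition is open in $p$. We prove a counterpart for gradients. The estimate under study is
\begin{equation}\label{e.intro}
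\int_X (M^\sharp u)^p\,w\,d\mu\le C\int_X g^p\,w\,d\mu ,
\end{equation}
where $1<p<\infty$, $M^\sharp u$ is the fractional sharp maximal function of $u$, and $g$ is a gradient of $u$. For background on metric measure spaces we refer to \cite{BB,H}.

Keith and Zhong \cite{KZ} showed that a Poincar\'e inequality in a complete doubling space remains valid with a smaller exponent; see \cite{EB} for a different proof. Kinnunen, Lehrb\"ack, V\"ah\"akangas and Zhong \cite{KLVZ} derived this phenomenon from an unweighted estimate for $M^\sharp u$. Their main theorem concerns $\D$-structures in geodesic spaces, and such a structure includes a Poincar\'e inequality by definition. They left two problems open. Question 4.7 in \cite{KLVZ} asks for a description of the weights in \eqref{e.intro}, and was unanswered already in $\R^n$. The other problem is whether the minimality condition on $g$ in \cite[Theorem 5.8]{KLVZ} is needed. The closest later work that we know is \cite{KKLV}. There, in geodesic spaces with two measures related by an $A_\infty$ condition, maximal Poincar\'e inequalities on balls are used to characterize the self-improvement of two-measure Poincar\'e inequalities.

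We solve both problems. Theorem \ref{t.euclid} states that \eqref{e.intro} holds in $\R^n$ if and only if $w$ satisfies a growth condition and a pseudo-Poincar\'e inequality, or equivalently the growth condition and a capacitary inequality for pairs of sets. Theorem \ref{t.general} gives a necessary and sufficient condition for every local gradient structure, and for Haj{\l}asz gradients, in every doubling space. In these situations \eqref{e.intro} implies the same estimate with smaller exponents. No geodesics, $A_\infty$ condition or Poincar\'e inequality are assumed. The last of these is in fact not necessary for \eqref{e.intro}, by Example \ref{x.slit}. Theorem \ref{t.kz} removes the minimality condition and strengthens the localized estimate of \cite[Corollary 4.5]{KLVZ}.

From \cite{KZ,KLVZ} we take the idea of averaging Lipschitz truncations. Here they are averaged both above and below the given level, and this upgrades a global weak type estimate to a strong one. Oscillations are measured by quantiles, following John and Str\"omberg \cite{S}; for their relation to Haj{\l}asz gradients see \cite{GKZ}. The growth condition is a strict form of the balance condition of Chanillo and Wheeden \cite{CW}, close to the bumped condition in \cite{KKLV}. The principal new step is the passage from one scale to all scales in $\R^n$. We show that the Poincar\'e inequality can fail only along thin walls, and that these walls obey a Carleson packing condition. The latter proof uses monotone energies with almost affine data, an idea familiar from homogenization \cite{AKM}.

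In general spaces our criterion involves balls of different radii. Example \ref{x.dyadic} shows that this cannot be avoided for arbitrary gradient structures. We do not decide whether one scale suffices for upper gradients in general spaces.

\section{Preliminaries}

\subsection{Constants}
Throughout, $1<p<\infty$ and $0<\beta\le1$. The letters $C$ and $c$ denote positive constants that depend only on the standing data. They do not depend on the parameters chosen in absorption arguments, unless this is indicated.

\subsection{Metric spaces and weights}
Let $(X,d)$ be a metric space with a complete Borel regular measure $\mu$ that is positive and finite on balls and doubling, with constant $c_\mu$. Balls are open, and $\tau B(x,r)=B(x,\tau r)$. A \emph{weight} is a Borel function $w\ge0$ that is integrable over balls and does not vanish almost everywhere. We write $d\nu=w\,d\mu$. The mean values of $u$ on $B$ with respect to $\mu$ and $\nu$ are $u_B$ and $u_{B;\nu}$. If $\nu$ is doubling, with constant $c_\nu$, then its noncentered maximal operator $M_\nu$ is of weak type $(1,1)$ and bounded on $L^q(\nu)$ for $q>1$; see \cite{H}.

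\subsection{H\"older functions and Haj{\l}asz gradients}
The $\beta$-H\"older functions on $X$ form the space $\Lip_\beta(X)$. A measurable $H\colon X\to[0,\infty]$ is a \emph{Haj{\l}asz gradient} of $u$ if
\[
|u(x)-u(y)|\le d(x,y)^\beta\big(H(x)+H(y)\big)\qquad\text{for all }x\ne y .
\]
The metric $d^\beta$ has the same balls as $d$, and its Lipschitz functions are the elements of $\Lip_\beta(X)$. Changing to this metric, we may assume that $\beta=1$. We do so in the lemmas of Sections 2--4 and in the proof of Theorem \ref{t.general}.

\subsection{Quantile oscillation}
Let $\nu$ be doubling, $u$ Lipschitz and $0<\gamma<1/2$. For a ball or a cube $A$ put
\[
q^-=\min\{t:\nu(A\cap\{u\le t\})\ge\gamma\nu(A)\},\qquad
q^+=\max\{t:\nu(A\cap\{u\ge t\})\ge\gamma\nu(A)\}.
\]
We write $I_\gamma(u,A)=[q^-,q^+]$ and $\omega_\gamma(u,A)=q^+-q^-$. Outside a subset of $A$ of measure at most $2\gamma\nu(A)$, the values of $u$ lie in $I_\gamma(u,A)$. Moreover,
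\begin{equation}\label{e.cheb}
\omega_\gamma(u,A)\le\gamma^{-1}\fint_A|u-b|\,d\nu\qquad\text{for all }b\in\R .
\end{equation}
Fix $\gamma_0=c_\nu^{-2}/5$ and define
\[
m^\sharp u(x)=\sup_{x\in B=B(z,r)}r^{-1}\omega_{\gamma_0}(u,B).
\]
This function is bounded and lower semicontinuous.

\begin{lemma}\label{l.quantile}
Let $u$ be Lipschitz and $\lambda>0$.
\begin{enumerate}
\item[(i)] $4m^\sharp u$ is a Haj{\l}asz gradient of $u$. In the inequality for a pair $x,y$, the supremum may be restricted to balls of radius at most $2d(x,y)$ centered at $x$ or $y$.
\item[(ii)] If $u$ is $\lambda$-Lipschitz on a Borel set $S$, then $\nu(\{m^\sharp u>2\lambda\})\le C\nu(X\setminus S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $B'\subset B$ and $\nu(B)\le c_\nu^2\nu(B')$. Then $2\gamma_0(\nu(B)+\nu(B'))<\nu(B')$, so $I_{\gamma_0}(u,B)$ meets $I_{\gamma_0}(u,B')$. Let $r=d(x,y)$. The intervals belonging to the balls
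\[
\dots,\ B(x,r/2),\ B(x,r),\ B(x,2r),\ B(y,r),\ B(y,r/2),\ \dots
\]
therefore form a chain, and its two ends converge to $u(x)$ and $u(y)$. Adding their lengths gives the claim.

(ii) Let $B$ have radius $r$ and $\omega_{\gamma_0}(u,B)>2\lambda r$. Then $B\cap\{u\le q^-\}$ and $B\cap\{u\ge q^+\}$ cannot both meet $S$. Hence $M_\nu\one_{X\setminus S}\ge\gamma_0$ on $B$, and the weak type inequality applies.
\end{proof}

\section{Definition and basic properties of gradient structures}

The axioms (D1)--(D4) below are those of \cite{KLVZ}, where they are adapted from \cite{GT}.

\begin{definition}
A \emph{gradient structure} assigns to each $u\in\Lip_\beta(X)$ a nonempty family $\D(u)$ of measurable functions $X\to[0,\infty]$, with the following properties.
\begin{itemize}
\item[(D2)] If $g\in\D(u)$ and $a\in\R$, then $|a|g\in\D(au)$.
\item[(D3)] If $g\in\D(u)$ and $g'\in\D(v)$, then $g+g'\in\D(u+v)$.
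\item[(D4)] If $g\in\D(u)$, and $v$ has H\"older constant $\kappa$ and equals $u$ outside a Borel set $E$, then $\kappa\one_E+g\one_{X\setminus E}\in\D(v)$.
\end{itemize}
It is a \emph{$\D$-structure} if, in addition, there are $C$ and $\tau\ge1$ such that
\begin{itemize}
\item[(D1)] $\fint_B|u-u_B|\,d\mu\le C\diam(B)^\beta\big(\fint_{\tau B}g^p\,d\mu\big)^{1/p}$ for all balls $B$, all $u$ and all $g\in\D(u)$.
\end{itemize}
A gradient structure is \emph{local} if $g\one_U\in\D(u)$ whenever $g\in\D(u)$ and $u$ vanishes outside the open set $U$.
\end{definition}

The Euclidean structure $\D(u)=\{g:g\ge|\nabla u|\text{ a.e.}\}$ is local. So is the structure of $p$-weak upper gradients, by \cite[Lemma 2.19]{BB}. The \emph{Haj{\l}asz structure} consists of the functions that agree almost everywhere with a Haj{\l}asz gradient. It is a $\D$-structure \cite[Section 6]{KLVZ}, but it need not be local.

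\begin{lemma}\label{l.trunc}
Let $g\in\D(u)$ and $\kappa>0$. Suppose that $E_1,\dots,E_k$ are Borel sets and that $u$ is $2^j\kappa$-Lipschitz on $X\setminus E_j$ for each $j$. Then there are a $2^k\kappa$-Lipschitz function $h$, equal to $u$ outside $\bigcup_jE_j$, and $g_h\in\D(h)$ such that almost everywhere
\[
g_h\le\frac2k\max_j\,2^j\kappa\one_{E_j}+\min\{g,2^k\kappa\}\one_{X\setminus\bigcap_jE_j}.
\]
\end{lemma}

\begin{proof}
Let $u_j$ be a $2^j\kappa$-Lipschitz extension of $u|_{X\setminus E_j}$ to $X$. Apply (D4) with the union of $E_j$ and a Borel set that differs from $\{g>2^j\kappa\}$ by a null set. This gives an element of $\D(u_j)$ equal almost everywhere to $2^j\kappa\one_{E_j}+\min\{g,2^j\kappa\}\one_{X\setminus E_j}$. Put $h=k^{-1}\sum_ju_j$ and use (D2) and (D3). The stated bound follows because a sum of distinct powers of two is at most twice its largest term.
\end{proof}

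\section{Weighted estimates for the sharp maximal function}

\subsection{The main results}
For $u\in\Lip_\beta(X)$ let
\[
M^\sharp u(x)=\sup_{x\in B=B(z,r)}r^{-\beta}\Big(\fint_B|u-u_B|^p\,d\mu\Big)^{1/p}.
\]
In \cite{KLVZ} the radius is replaced by $\diam(B)$. The two versions are comparable, since a ball of positive diameter can be written with a radius at most $2\diam(B)$. For $1<t\le p$ we consider the estimate
\begin{equation}\tag{S$_t$}
\int_X(M^\sharp u)^t\,d\nu\le C\int_Xg^t\,d\nu\qquad\text{for all }u\in\Lip_\beta(X),\ g\in\D(u).
\end{equation}
The \emph{growth condition} requires that, for some $C$ and $\delta>0$,
\begin{equation}\tag{G}
w_{B(x,R)}\le C\Big(\frac Rr\Big)^{\beta p-\delta}w_{B(x,r)}\qquad\text{for all }x\in X,\ 0<r<R .
\end{equation}
It implies that $\nu$ is doubling and positive on balls. The \emph{packing condition} requires that, for some $C$ and $\tau\ge1$,
\begin{equation}\tag{P}
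\sum_i\nu(B_i)\Big(r_i^{-\beta}\fint_{B_i}|u-u_{B_i;\nu}|\,d\nu\Big)^p\le C\int_Xg^p\,d\nu
\end{equation}
whenever $g\in\D(u)$ and the $B_i$ are finitely many balls, of radii $r_i$, whose dilates $\tau B_i$ are disjoint.

\begin{theorem}\label{t.general}
Let $\D$ be a gradient structure in $X$ and let $w$ be a weight.
\begin{enumerate}
\item[(a)] $(\mathrm S_p)$ implies \textup{(G)} and \textup{(P)}.
\item[(b)] \textup{(G)} and \textup{(P)} imply that there is $\eps>0$ such that $(\mathrm S_t)$ holds for $p-\eps<t<p$.
\item[(c)] If $\D$ is local, then $(\mathrm S_p)$ holds if and only if \textup{(G)} and \textup{(P)} hold.
\item[(d)] If $\D$ is the Haj{\l}asz structure, then $(\mathrm S_p)$ holds if and only if \textup{(G)} holds.
\end{enumerate}
\end{theorem}

For a $\D$-structure and $w=1$, condition (G) is trivial and (P) follows by summing (D1). Thus (b) applies to all $\D$-structures, in spaces that need not be geodesic.

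In $\R^n$ the packing condition can be replaced by a condition on sets at one scale. For Borel sets $E,F\subset\R^n$ let $\capa(E,F)$ be the infimum of $\int|\nabla f|^p\,d\nu$ over Lipschitz functions with $f\ge1$ on $E$ and $f\le0$ on $F$, where $\inf\emptyset=\infty$.

\begin{theorem}\label{t.euclid}
Consider $\R^n$ with the Lebesgue measure, $\beta=1$ and the Euclidean structure. For a weight $w$ the following are equivalent.
\begin{enumerate}
\item[(a)] $(\mathrm S_p)$ holds.
\item[(b)] \textup{(G)} holds, and there is $K$ such that for all $r>0$ and all Lipschitz $u$,
\begin{equation}\label{e.pp}
\int_{\R^n}\fint_{B(x,r)}|u(x)-u(y)|^p\,d\nu(y)\,d\nu(x)\le Kr^p\int_{\R^n}|\nabla u|^p\,d\nu .
\end{equation}
\item[(c)] \textup{(G)} holds, and there is $K$ such that for all $r>0$ and all Borel sets $E,F$,
\begin{equation}\label{e.cap}
\int_E\frac{\nu(F\cap B(x,r))}{\nu(B(x,r))}\,d\nu(x)\le Kr^p\capa(E,F).
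\end{equation}
\item[(d)] There is $\eps>0$ such that $(\mathrm S_t)$ holds for $p-\eps<t\le p$.
\end{enumerate}
\end{theorem}

Inequality \eqref{e.pp} is a pseudo-Poincar\'e inequality; compare \cite{SC}. The proof shows that it is open-ended even without (G).

\begin{corollary}\label{c.pp}
If $d\nu=w\,dx$ is doubling and satisfies \eqref{e.pp}, then there is $\eps>0$ such that \eqref{e.pp} holds, with another constant, for every exponent $t\in(p-\eps,p]$.
\end{corollary}

Theorem \ref{t.general} is proved in \S\ref{ss.general}, after two lemmas. Theorem \ref{t.euclid} and Corollary \ref{c.pp} are proved in Section \ref{s.euclid}.

\subsection{The growth condition}

\begin{lemma}\label{l.growth}
\textup{(i)} $(\mathrm S_p)$ implies \textup{(G)}.

\textup{(ii)} If \textup{(G)} holds, then there is $1<s<p$ such that $M^\sharp u\le C(M_\nu(H^s))^{1/s}$ whenever $H$ is a Haj{\l}asz gradient of a Lipschitz function $u$.
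\end{lemma}

\begin{proof}
(i) Fix $x$ and $r$, and put $u=(1-2d(\cdot,x)/r)_+$. Since $0\in\D(0)$, (D4) gives $2r^{-1}\one_{B(x,r)}\in\D(u)$. Let $\rho=d(x,y)\ge r$. The ball $B(x,2\rho)$ contains $B(x,r/4)$, where $u\ge1/2$, and $B(y,\rho/2)$, where $u=0$. By doubling,
\[
M^\sharp u(y)^p\ge c\,\frac{\mu(B(x,r))}{\rho^p\mu(B(x,\rho))}.
\]
Write $r_j=2^jr$, $B_j=B(x,r_j)$ and $\phi_j=r_j^{-p}w_{B_j}$. Then $(\mathrm S_p)$ yields
\[
\sum_{j\ge1}\frac{\nu(B_j\setminus B_{j-1})}{r_j^p\mu(B_j)}\le C\phi_0 .
\]
Split each $\nu(B_j)$ into annuli and use $r_j^p\mu(B_j)\ge2^{(j-i)p}r_i^p\mu(B_i)$ for $i\le j$. This gives $\sum_{j\ge0}\phi_j\le C\phi_0$. The same argument with $r_i$ in place of $r$ shows that $T_i=\sum_{j\ge i}\phi_j$ satisfies $T_i\le C\phi_i=C(T_i-T_{i+1})$. Hence $T_i$ decays geometrically, and $\phi_j\le C2^{-j\delta}\phi_0$ for some $\delta>0$. This is (G).

(ii) Put $q=\log_2c_\nu$ and choose $1<s<p$ with $q(p-s)/s\le\delta/2$. Fix $B=B(x_0,r)$ and let $A=(\fint_{2B}H^s\,d\nu)^{1/s}$, which we may assume finite. For $j\ge0$ let $r_j=2^{-j}r$, and let $\{z_{j,i}\}_i$ be a maximal $r_j$-separated subset of $B$. For $j=0$ we take $\{x_0\}$. The balls $B_{j,i}=B(z_{j,i},r_j/2)\subset2B$ are disjoint for fixed $j$. Choose $y_{j,i}\in B_{j,i}$ with
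\[
H(y_{j,i})\le A_{j,i}:=\Big(\fint_{B_{j,i}}H^s\,d\nu\Big)^{1/s}\le C2^{jq/s}A .
\]
Partition $B$ into Borel sets $E_{j,i}\subset B(z_{j,i},r_j)$, and put $u_j=\sum_iu(y_{j,i})\one_{E_{j,i}}$ and $H_j=\sum_iA_{j,i}\one_{E_{j,i}}$. Then $u_0$ is constant, $u_j\to u$ on $B$, and $|u_{j+1}-u_j|\le3r_j(H_j+H_{j+1})$. By (G) and doubling,
\[
\frac{\mu(E_{j,i})}{\mu(B)}\le C2^{j(p-\delta)}\frac{\nu(B_{j,i})}{\nu(B)} .
\]
Writing $A_{j,i}^p=A_{j,i}^sA_{j,i}^{p-s}$, we obtain $\fint_BH_j^p\,d\mu\le C2^{j(p-\delta/2)}A^p$. Minkowski's inequality now gives $(\fint_B|u-u_0|^p\,d\mu)^{1/p}\le CrA$, and the claim follows.
\end{proof}

\subsection{From weak type to strong type}

\begin{lemma}\label{l.strong}
Suppose that $\nu$ is doubling and that
\begin{equation}\label{e.weak}
\lambda^p\nu(\{m^\sharp u>\lambda\})\le K\int_Xg^p\,d\nu
\end{equation}
for all $\lambda>0$, all Lipschitz $u$ and all $g\in\D(u)$. Then there is $\eps>0$ such that
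\[
\int_X(m^\sharp u)^t\,d\nu\le C(t)\int_Xg^t\,d\nu
\]
for all such $u$, $g$ and all $p-\eps<t<p$. If $\D$ is local, this also holds for $t=p$.
\end{lemma}

\begin{proof}
Let $g\in L^t(\nu)$. For $i\in\mathbb Z$ put $U_i=\{m^\sharp u>2^i\}$ and $a_i=2^{ip}\nu(U_i)$. By (D4), a function equal almost everywhere to $\min\{g,\kappa\}$ belongs to $\D(u)$, where $\kappa$ is a Lipschitz constant of $u$. This function is in $L^p(\nu)$, so the sequence $(a_i)$ is bounded by \eqref{e.weak}. By Lemma \ref{l.quantile}(i), $u$ is $2^{i+3}$-Lipschitz outside $U_i$.

Fix $i$ and an integer $k\ge5$. Let $h^+$ be given by Lemma \ref{l.trunc} for the sets $U_{i+k},\dots,U_{i+2k-1}$. If $t<p$, put $h^-=0$. If $t=p$, let $h^-$ be given by the same lemma for $U_{i-2k+1},\dots,U_{i-k}$. In both cases $h^-$ is $2^{i-2}$-Lipschitz. Set $h=h^+-h^-$. When $t=p$, the function $h$ vanishes outside $U_{i-2k}$, and locality lets us multiply its gradient by $\one_{U_{i-2k}}$. We thus find $g_h\in\D(h)$ with
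\[
\int_Xg_h^p\,d\nu\le Ck^{-p}\sum_{|l-i|\le2k}a_l+Cb_i ,
\]
where
\[
b_i=\int_X\min\{g,2^{i+2k+2}\}^p\,d\nu\quad\text{if }t<p,\qquad
b_i=\int_{U_{i-2k}\setminus U_{i+2k}}g^p\,d\nu\quad\text{if }t=p .
\]
On the complement of $U_{i+k}\cup\{m^\sharp h>2^{i-5}\}$ we have $u=h+h^-$, and both summands are $2^{i-2}$-Lipschitz there. Lemma \ref{l.quantile}(ii) and \eqref{e.weak} for $h$ therefore give
\[
a_i\le C2^{-kp}a_{i+k}+CKk^{-p}\sum_{|l-i|\le2k}a_l+CKb_i .
\]
Since $p>1$, we can fix $k$ so large that $a_i\le\frac14\max_{|l-i|\le2k}a_l+CKb_i$ for all $i$. As $(a_i)$ is bounded, iteration yields
\[
a_i\le CK\sum_{N\ge0}4^{-N}\max_{|l-i|\le2kN}b_l\le CK\sum_l2^{-|l-i|/k}b_l .
\]
Take $\eps=\min\{1/(2k),p-1\}$. For $p-\eps<t\le p$ we obtain
\[
\int_X(m^\sharp u)^t\,d\nu\le C\sum_i2^{i(t-p)}a_i\le CKk\sum_l2^{l(t-p)}b_l .
\]
If $t=p$, the last sum is at most $4k\int g^p\,d\nu$. If $t<p$, it is at most $C(k,t)\int g^t\,d\nu$, as one sees by summing two geometric series under the integral.
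\end{proof}

\subsection{Completing the proof of Theorem \ref{t.general}}\label{ss.general}
Assume $(\mathrm S_p)$. Then (G) holds by Lemma \ref{l.growth}(i). By Lemma \ref{l.quantile}(i) and \eqref{e.cheb}, both applied to $\mu$,
\begin{equation}\label{e.haj}
H=CM^\sharp u\quad\text{is a Haj{\l}asz gradient of }u .
\end{equation}
Hence $r_i^{-1}\fint_{B_i}|u-u_{B_i;\nu}|\,d\nu\le4\fint_{B_i}H\,d\nu$. H\"older's inequality and $(\mathrm S_p)$ give (P) with $\tau=1$. This proves (a).

Assume (G) and (P). From a finite family of balls with $\omega_{\gamma_0}(u,B_i)>\lambda r_i$, select a subfamily whose $\tau$-dilates are disjoint and whose $3\tau$-dilates cover the original union. By \eqref{e.cheb} and (P), that union has measure at most $C\lambda^{-p}\int g^p\,d\nu$. Since $X$ is separable, \eqref{e.weak} follows. Lemma \ref{l.growth}(ii) with $H=4m^\sharp u$ gives
\begin{equation}\label{e.Mm}
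\int_X(M^\sharp u)^t\,d\nu\le C\int_X(m^\sharp u)^t\,d\nu\qquad\text{for }t>s .
\end{equation}
Now (b) and (c) follow from Lemma \ref{l.strong}. Part (d) follows from Lemma \ref{l.growth} and the boundedness of $M_\nu$ on $L^{p/s}(\nu)$. \qed

\section{Euclidean weights}\label{s.euclid}

In \S\S\ref{ss.one}--\ref{ss.weak}, $d\nu=w\,dx$ is doubling and satisfies \eqref{e.cap}. Our aim is \eqref{e.weak}. The constants depend on $n,p,c_\nu$ and $K$. These data are unchanged when $\nu$ is translated, dilated or multiplied by a constant. Cubes are half-open and parallel to the axes, $\ell(Q)$ is the side length of $Q$, and $\tau Q$ is the concentric dilate.

\subsection{Cubes of equal size}\label{ss.one}

\begin{lemma}\label{l.one}
Let $f$ be Lipschitz. If $\mathcal Q$ is a disjoint family of cubes of side $\ell$, and $\omega_\gamma(f,3Q)>\lambda\ell$ for all $Q\in\mathcal Q$, then
\[
\lambda^p\sum_{Q\in\mathcal Q}\nu(Q)\le C(\gamma)\int_{\R^n}|\nabla f|^p\,d\nu .
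\]
\end{lemma}

\begin{proof}
We use Maz'ya's truncation. Put $a=\lambda\ell/2$, and assign to each $Q$ an integer $j$ with $[ja,(j+1)a]\subset I_\gamma(f,3Q)$. For $E=\{f\ge(j+1)a\}$ and $F=\{f\le ja\}$ we have
\[
\capa(E,F)\le a^{-p}\int_{\{ja<f<(j+1)a\}}|\nabla f|^p\,d\nu .
\]
Take $r=4\sqrt n\,\ell$ in \eqref{e.cap}. If $j$ is assigned to $Q$, the set $E\cap3Q$ contributes at least $c\gamma^2\nu(Q)$ to the left-hand side. The cubes $3Q$ have bounded overlap, so the claim follows by summing over $j$.
\end{proof}

\subsection{Cuts and their limits}
An \emph{$\eps$-cut at a cube $P$} is a Lipschitz function $v\colon\R^n\to[0,1]$ such that
\[
\ell(P)^p\int_{\eps^{-1}P}|\nabla v|^p\,d\nu+\nu\big(\eps^{-1}P\cap\{0<v<1\}\big)\le\eps\,\nu(P).
\]
A cube $A$ is \emph{$\gamma$-mixed for $v$} if both $A\cap\{v=0\}$ and $A\cap\{v=1\}$ have measure at least $\gamma\nu(A)$.

We shall twice argue by compactness, in the following setting. Let $P=[0,1)^n$. Let $\nu_i$ be measures as above, with the same $c_\nu$ and $K$, and with $\nu_i(P)=1$. Let $v_i$ be an $\eps_i$-cut at $P$ for $\nu_i$, where $\eps_i\to0$. After passing to a subsequence, the restrictions of $\nu_i$ to $\{v_i=1\}$ and $\{v_i=0\}$ converge weakly to Radon measures $\alpha$ and $\alpha'$. Then $\nu_i\to\sigma=\alpha+\alpha'$, and $\sigma$ is doubling with constant $c_\nu$. Spheres and hyperplanes are porous, so they have no density points and are $\sigma$-null. Consequently the measures of balls and cubes converge, and for balls of a fixed radius the convergence is locally uniform in the center. Put $\Gamma=\spt\alpha\cap\spt\alpha'$.

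\begin{lemma}\label{l.limit}
There is $\theta_0>0$ such that the following hold in this setting.
\begin{enumerate}
\item[(i)] $\alpha(B(x,R))\ge\theta_0\sigma(B(x,R))$ for $x\in\spt\alpha$ and $R>0$, and likewise for $\alpha'$.
\item[(ii)] For every cube $P'$ of side one and $0<\rho\le1/4$,
\[
\sigma(\{x\in P':\dist(x,\Gamma)<\rho\})\le C\rho^p\big(\log(1/\rho)\big)^{1-p}\sigma(P').
\]
In particular, $\sigma(\Gamma)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta\colon\R^n\to[0,1]$ be Lipschitz, compactly supported and equal to $1$ on an open set $O$. Let $|\nabla\eta|\le h$ almost everywhere, where $h$ is bounded, upper semicontinuous and compactly supported. The function $\eta v_i$ is admissible for the pair $E=O\cap\{v_i=1\}$, $F=\{v_i=0\}$. Its gradient is at most $h\one_{\{v_i>0\}}+\eta|\nabla v_i|$. Passing to the limit in \eqref{e.cap}, we get
\begin{equation}\label{e.lim}
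\int_O\frac{\alpha'(B(y,\rho))}{\sigma(B(y,\rho))}\,d\alpha(y)\le K\rho^p\int h^p\,d\alpha\qquad\text{for all }\rho>0 .
\end{equation}
By symmetry, the roles of $\alpha$ and $\alpha'$ can be interchanged.

(i) This is a density argument of De Giorgi type. Fix $0<s<1/2$ with $2K(4s)^pc_\nu\le1/2$. By doubling, there is $\theta_0>0$ such that $\sigma(B(y,sR))\ge2\theta_0\sigma(B(x,R))$ whenever $y\in B(x,R/2)$. Write $\Theta(R)=\alpha(B(x,R))/\sigma(B(x,R))$ and suppose that $\Theta(R)\le\theta_0$. For $O=B(x,R/2)$ and $\rho=sR$, the integrand on the left of \eqref{e.lim} is at least $1/2$. Taking for $h$ the function $4/R$ on the closed ball of radius $3R/4$, we find
\[
\alpha(B(x,R/2))\le2K(4s)^p\alpha(B(x,R)).
\]
Hence $\Theta(R/2)\le\Theta(R)/2$, and by iteration $\Theta(2^{-j}R)\to0$. By the differentiation theorem, the points $x$ where this occurs for some $R$ form an $\alpha$-null set. Thus (i) holds for $\alpha$-almost every $x$, and by continuity on $\spt\alpha$.

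(ii) For $0<\rho\le1$ let $N_\rho$ be the open $\rho$-neighborhood of $\Gamma_0=\Gamma\cap3P'$. By (i), $\alpha'(B(y,2\rho))\ge c\,\sigma(B(y,2\rho))$ for $y\in N_\rho$. By (i) and the covering lemma, $\alpha(N_\rho)\ge c\,\sigma(N_\rho)$. So \eqref{e.lim} gives
\begin{equation}\label{e.N}
\sigma(N_\rho)\le C\rho^p\int h^p\,d\sigma\qquad\text{whenever }\eta=1\text{ on }N_\rho .
\end{equation}
A cutoff function for $5P'$ shows that $\sigma(N_\rho)\le C\rho^p\sigma(P')$ for all $\rho\le1$.

Now let $\rho\le1/4$, and choose $k\ge1$ with $2^{k+1}\rho\le1<2^{k+2}\rho$. Let $\eta$ be the function of $\dist(\cdot,\Gamma_0)$ that equals $1$ on $[0,\rho]$, decreases linearly by $1/k$ on $[2^j\rho,2^{j+1}\rho]$ for each $0\le j<k$, and vanishes afterwards. We can take $h$ with
\[
\int h^p\,d\sigma\le k^{-p}\sum_{j=0}^{k-1}(2^j\rho)^{-p}\sigma(N_{2^{j+2}\rho})\le Ck^{1-p}\sigma(P').
\]
Inserting this in \eqref{e.N} proves (ii).
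\end{proof}

\begin{lemma}\label{l.thin}
There is $0<\theta<1/2$ with the following property. Given $0<\gamma<1/2$ and $\delta>0$, there are a power of two $L\ge2$ and $\eps>0$ as follows. Let $v$ be an $\eps$-cut at a dyadic cube $P$. Let $\mathcal Q$ consist of the dyadic cubes $Q\subset P$ of side $\ell(P)/L$ such that $3Q$ is $\gamma$-mixed for $v$. Then
\[
\sum_{Q\in\mathcal Q}\nu(Q)\le\delta L^{-p}\nu(P),
\]
and if $\mathcal Q\ne\emptyset$, then $3P$ is $\theta$-mixed for $v$.
\end{lemma}

\begin{proof}
Choose $L$ so large that, for $\rho=3\sqrt n/L$, the bound in Lemma \ref{l.limit}(ii) is at most $\frac12\delta L^{-p}\sigma(P')$. If no $\eps$ works, normalization produces a sequence of counterexamples in the setting above. We may assume that they have the same nonempty family $\mathcal Q$. For $Q\in\mathcal Q$ both $\alpha(3Q)$ and $\alpha'(3Q)$ are positive. The connected set $\overline{3Q}$ is covered by the two supports, so it meets $\Gamma$. Lemma \ref{l.limit}(ii) gives $\sum_{\mathcal Q}\sigma(Q)\le\frac12\delta L^{-p}$. Moreover, $3P$ contains a ball of radius $1/2$ centered on $\Gamma$. By Lemma \ref{l.limit}(i), both $\alpha(3P)$ and $\alpha'(3P)$ are at least $2\theta\sigma(3P)$, where $\theta$ depends only on $\theta_0,n,c_\nu$. Hence both conclusions hold for large $i$, a contradiction.
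\end{proof}

\subsection{A Carleson estimate}
We call a cube $P$ \emph{$\eps$-split} if $3P$ is $\theta$-mixed for some $\eps$-cut at $P$. The next lemma shows that near such a cube one can lower the energy of every function that is close to a suitable affine function.

\begin{lemma}\label{l.drop}
There is $0<\eps_0<1$ such that each $\eps_0$-split cube $P$ has a unit vector $\xi_P$ with the following property. Suppose that $f$ is Lipschitz and that, for some $b\in\R$,
\[
|f(x)-\xi_P\cdot x-b|\le\eps_0\ell(P)\qquad\text{on }\eps_0^{-1}P .
\]
Then there is a Lipschitz function $F$, vanishing outside $\eps_0^{-1}P$, with $|F|\le\ell(P)/\eps_0$ and
\[
\int_{\eps_0^{-1}P}\big(|\nabla f|^p-|\nabla(f+F)|^p\big)\,d\nu\ge\eps_0\nu(P).
\]
\end{lemma}

\begin{proof}
Suppose that the statement fails for a sequence $\eps_i\to0$. After normalization we are in the setting of Lemma \ref{l.limit}, with $\alpha\ne0\ne\alpha'$, and for each $i$ every unit vector fails. Put $\Omega=\R^n\setminus\spt\alpha'$. Then $\Omega\subset\spt\alpha$ and, because $\sigma(\Gamma)=0$, we have $\alpha=\sigma|_\Omega$. Also $\spt\alpha\ne\R^n$, since otherwise $\alpha'$ would be carried by $\Gamma$.

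Choose $z\notin\spt\alpha$, and move the origin to a point of $\spt\alpha$ nearest to $z$. With $\rho=|z|$ and $\xi=-z/\rho$,
\begin{equation}\label{e.touch}
\xi\cdot x\ge-|x|^2/(2\rho)\qquad\text{on }\spt\alpha .
\end{equation}
Let $f_i$ be a function that shows the failure of $\xi$ at stage $i$. Subtracting a constant, we have $|f_i(x)-\xi\cdot x|\le\eps_i$ on any fixed ball once $i$ is large.

For $0<s\le1/2$, to be chosen, define
\[
\psi(x)=\frac{s^2\rho}8-\frac{|x|^2}\rho,\qquad\zeta(x)=\psi(x)-\xi\cdot x,\qquad D=\{\zeta>0\}.
\]
The set $D$ is an open ball containing the origin, so $\alpha(D)>0$. By \eqref{e.touch}, $|x|\le s\rho/2$ on $\overline D\cap\spt\alpha$. Thus $|\nabla\psi|\le s$ on this set. Let $T=1+\max\zeta$, and define
\[
F_i=\big(\psi-f_i-T(1-v_i)\big)_+\quad\text{on the ball }\{\zeta>-1\},\qquad F_i=0\quad\text{elsewhere}.
\]
For large $i$ the functions $F_i$ are Lipschitz and uniformly bounded, and
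\[
S_i:=\{F_i>0\}\subset\{v_i>0\}\cap\{\zeta>-\eps_i\}.
\]
On $S_i$ we have $\nabla(f_i+F_i)=\nabla\psi+T\nabla v_i$ almost everywhere. Since the $v_i$ are $\eps_i$-cuts,
\begin{equation}\label{e.cost}
\limsup_i\|\nabla(f_i+F_i)\|_{L^p(S_i;\nu_i)}\le\Big(\int_{\overline D}|\nabla\psi|^p\,d\alpha\Big)^{1/p}\le s\,\alpha(D)^{1/p}.
\end{equation}

Next we bound $\nabla F_i$ from below. Choose finitely many disjoint cubes $Q$, of a common side $\ell$ and with centers $x_Q$, such that $\overline{3Q}\subset\Omega\cap D$ and $\sum\sigma(Q)\ge\alpha(D)/2$. On $3Q$ we have $\partial_\xi\zeta\le-1/2$ and $|\nabla\zeta|\le3/2$. Hence the values of $\zeta$ on $B(x_Q-\ell\xi/2,\ell/16)$ exceed those on $B(x_Q+\ell\xi/2,\ell/16)$ by at least $5\ell/16$. On $3Q\cap\{v_i=1\}$ we have $|F_i-\zeta|\le\eps_i$, and $\nu_i(3Q\setminus\{v_i=1\})\to0$. Therefore $\omega_{\gamma_1}(F_i,3Q)>\ell/4$ with respect to $\nu_i$ for large $i$, where $\gamma_1$ depends only on $n$ and $c_\nu$. Lemma \ref{l.one} gives $0<c_1<1$, independent of $s$, with
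\[
\liminf_i\|\nabla F_i\|_{L^p(S_i;\nu_i)}\ge c_1\alpha(D)^{1/p}.
\]
Take $s=c_1/4$. By \eqref{e.cost} and the triangle inequality,
\[
\liminf_i\|\nabla f_i\|_{L^p(S_i;\nu_i)}\ge3s\,\alpha(D)^{1/p}.
\]
For large $i$, adding $F_i$ thus lowers the energy of $f_i$ by at least $s^p\alpha(D)>\eps_i$. The $F_i$ are uniformly bounded and supported in a fixed ball. This contradicts the choice of $f_i$.
\end{proof}

\begin{lemma}\label{l.carleson}
There is $C_0$ such that $\sum_{P\in\mathcal P}\nu(P)\le C_0\,\nu\big(\bigcup\mathcal P\big)$ for every family $\mathcal P$ of $\eps_0$-split dyadic cubes with bounded side lengths.
\end{lemma}

\begin{proof}
Considering the maximal cubes separately, we may assume that all cubes lie in one cube $P_0\in\mathcal P$. Dividing $\mathcal P$ into a bounded number of subfamilies, which need not contain $P_0$, we may assume two more things. First, there is a unit vector $\xi$ with $|\xi-\xi_P|\le\eps_0^2/\sqrt n$ for all $P$. Second, the cubes $\eps_0^{-1}P$ of any given size are disjoint. Put $U=2\eps_0^{-1}P_0$ and
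\[
\mathcal E(s)=\inf\Big\{\int_U|\nabla f|^p\,d\nu: f\text{ is Lipschitz and }|f(x)-\xi\cdot x|\le s\text{ on }\R^n\Big\}.
\]
This function of $s>0$ is nonincreasing, and $0\le\mathcal E\le\nu(U)$. If $f$ is admissible for $\mathcal E(\eps_0\ell/2)$, then Lemma \ref{l.drop} applies to $f$ at every cube of side $\ell$ in the subfamily. Adding all the resulting functions $F$ to $f$, we obtain a function admissible for $\mathcal E(2\ell/\eps_0)$. Hence
\[
\eps_0\sum_{\ell(P)=\ell}\nu(P)\le\mathcal E(\eps_0\ell/2)-\mathcal E(2\ell/\eps_0).
\]
As $\ell$ runs through the powers of two, the intervals $[\eps_0\ell/2,2\ell/\eps_0]$ have bounded overlap. Summation gives $\sum\nu(P)\le C\nu(U)\le C\nu(P_0)$.
\end{proof}

\subsection{The weak type estimate}\label{ss.weak}

\begin{lemma}\label{l.weak}
Inequality \eqref{e.weak} holds for the Euclidean structure, with some constant.
\end{lemma}

\begin{proof}
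Let $u$ be Lipschitz, with $\mathcal I=\int|\nabla u|^p\,d\nu<\infty$. If $x\in Q$ and $r\le\ell(Q)<2r$, then $B(x,r)\subset3Q$, and these sets have comparable measures. So we can fix $0<\gamma\le\theta$ such that $\omega_{\gamma_0}(u,B(x,r))\le\omega_\gamma(u,3Q)$ in this situation. For an integer $N\ge1$, let $\mathcal F_\lambda$ be the family of dyadic cubes with
\[
2^{-N}\le\ell(Q)\le2^N\qquad\text{and}\qquad\omega_\gamma(u,3Q)>\lambda\ell(Q).
\]
The number $W=\sup_{\lambda>0}\lambda^p\nu(\bigcup\mathcal F_\lambda)$ is finite by Lemma \ref{l.one}. The set $\{m^\sharp u>2\lambda\}$ lies in the increasing union, over $N$, of the sets $\bigcup_{Q\in\mathcal F_\lambda}3Q$. By doubling, each of these has measure at most $C\nu(\bigcup\mathcal F_\lambda)$. It therefore suffices to prove $W\le C\mathcal I$ uniformly in $N$.

Choose $\delta>0$ with $5^p\delta C_0\sum_{j\ge1}j^{-p}\le1/2$. Take $L$ and $\eps\le\eps_0$ from Lemma \ref{l.thin}. Fix an integer $A$ with $\nu(\eps^{-1}P)\le\frac12A\eps\,\nu(P)$ for all cubes $P$, and put $\kappa=(4LA)^{-p}A^{-1}$. All these numbers depend only on the data.

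Fix $\lambda>0$. Let $Q$ be a maximal cube of $\mathcal F_\lambda$, and let $P$ be its dyadic ancestor of side $L\ell(Q)$. There are three cases.

\emph{Case 1: $\ell(P)>2^N$.} Only $\log_2L$ side lengths occur. By Lemma \ref{l.one}, these cubes $Q$ have total measure at most $C\lambda^{-p}\mathcal I$.

\emph{Case 2: $\fint_{\eps^{-1}P}|\nabla u|^p\,d\nu>\kappa\lambda^p$.} Then $M_\nu(|\nabla u|^p)\ge c\kappa\lambda^p$ on $Q$. These cubes also have total measure at most $C\lambda^{-p}\mathcal I$.

\emph{Case 3: neither of the above holds.} Fix such an ancestor $P$ and put $a=\lambda\ell(P)/(4L)$. Divide each interval $J=[ja,(j+1)a]$, $j\in\mathbb Z$, into $A$ equal parts. One of the parts, say $(b,b+a/A)$, has a preimage under $u$ in $\eps^{-1}P$ of measure at most $\frac12\eps\,\nu(P)$. By the choice of $\kappa$, the function
\[
v_J=\min\{1,A(u-b)_+/a\}
\]
is an $\eps$-cut at $P$.

For each $Q$ with ancestor $P$, the interval $I_\gamma(u,3Q)$ is longer than $4a$. It thus contains three consecutive intervals $J^-,J,J^+$ of the grid, and we assign $J$ to $Q$. The cube $3Q$ is $\gamma$-mixed for each of $v_{J^-},v_J,v_{J^+}$. By Lemma \ref{l.thin}, the cubes $Q$ to which a given $J$ is assigned have total measure at most $\delta L^{-p}\nu(P)$. By the same lemma, $3P$ is $\theta$-mixed for $v_{J^-}$ and $v_{J^+}$. In particular, $P$ is $\eps_0$-split. Since $\{v_{J^-}=0\}\subset\{u\le\min J\}$ and $\{v_{J^+}=1\}\subset\{u\ge\max J\}$, it also follows that $J\subset I_\gamma(u,3P)$.

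Let $n_P$ be the number of different intervals $J$ that are assigned in this way. Then $\omega_\gamma(u,3P)\ge n_Pa$, and so $n_P\ge j\ge1$ implies $P\in\mathcal F_{j\lambda/(5L)}$. By Lemma \ref{l.carleson}, the cubes of Case 3 satisfy
\[
\lambda^p\sum_Q\nu(Q)\le\delta\Big(\frac\lambda L\Big)^p\sum_{j\ge1}\ \sum_{P:\,n_P\ge j}\nu(P)
\le\delta\Big(\frac\lambda L\Big)^pC_0\sum_{j\ge1}\Big(\frac{j\lambda}{5L}\Big)^{-p}W\le\frac W2 .
\]
The three cases together give $W\le C\mathcal I+W/2$. Since $W<\infty$, we conclude that $W\le C\mathcal I$.
\end{proof}

\subsection{Completing the proofs of Theorem \ref{t.euclid} and Corollary \ref{c.pp}}
If $\nu$ is doubling and $H$ is a Haj{\l}asz gradient of $u$, then Fubini's theorem gives
\begin{equation}\label{e.fub}
\int\fint_{B(x,r)}|u(x)-u(y)|^t\,d\nu(y)\,d\nu(x)\le Cr^t\int H^t\,d\nu .
\end{equation}
Hence (a) implies (b), by Lemma \ref{l.growth}(i) and \eqref{e.haj}. Testing \eqref{e.pp} with the functions admissible for $\capa(E,F)$ gives \eqref{e.cap}, so (b) implies (c). Lemmas \ref{l.weak} and \ref{l.strong}, together with \eqref{e.Mm}, show that (c) implies (d). Clearly (d) implies (a).

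For the corollary, use Lemmas \ref{l.weak} and \ref{l.strong}, and then \eqref{e.fub} with $H=4m^\sharp u$. \qed

\section{The Keith--Zhong theorem for $\D$-structures}

We return to the setting of \cite{KLVZ}. For a ball $B_0$, let $M^\sharp_{B_0}u$ be the sharp maximal function of that paper: it is normalized by $\diam(B)^\beta$, and the supremum is restricted to balls with $2B\subset B_0$.

\begin{theorem}\label{t.kz}
Let $\D$ be a $\D$-structure in a geodesic space $X$. Then there is $1<t<p$ such that
\begin{equation}\label{e.kz}
\Big(\fint_B|u-u_B|^p\,d\mu\Big)^{1/p}\le C\diam(B)^\beta\Big(\fint_Bg^t\,d\mu\Big)^{1/t}
\end{equation}
for all balls $B$, all $u\in\Lip_\beta(X)$ and all $g\in\D(u)$. Moreover, for $t<q<\infty$ and every ball $B_0$,
\begin{equation}\label{e.local}
\int_{B_0}(M^\sharp_{B_0}u)^q\,d\mu\le C(q)\int_{\{M^\sharp_{B_0}u>0\}}g^q\,d\mu .
\end{equation}
\end{theorem}

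In \cite[Theorem 5.8]{KLVZ} the improved Poincar\'e inequality is obtained only when $g$ is dominated by a multiple of the localized sharp maximal function. By H\"older's inequality, \eqref{e.local} with $q=p-\eps$ implies \cite[Corollary 4.5]{KLVZ}, where the integrand on the right is $g^p(M^\sharp_{B_0}u)^{-\eps}$.

\begin{proof}
We take $\nu=\mu$, and use the metric $\varrho=d^\beta$ until the last paragraph. Let $\tau$ be the dilation in (D1) for this metric, and put $\tau'=3\tau+1$ and $\Lambda=2\tau'+1$. Let $s=p-1/k>1$, where $k$ is a large integer. Fix $u$ and $g\in\D(u)$. We claim that, for a suitable constant $A$ and every ball $B$ of radius $r$,
\begin{equation}\label{e.ind}
\omega_{\gamma_0}(u,B)>\lambda r\quad\Longrightarrow\quad\lambda^s\mu(B)\le A\int_{\Lambda B}g^s\,d\mu .
\end{equation}
This is vacuous for large $\lambda$. By downward induction we may assume it at the levels $2^j\lambda$, $j\ge1$.

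Fix $B$ with $\omega_{\gamma_0}(u,B)>\lambda r$, and write $\mathcal I=\int_{\Lambda B}g^s\,d\mu$. Let $V_j$ be the union of the balls $B'$ of radius $r'\le r/2$ that meet $\tau'B$ and satisfy $\omega_{\gamma_0}(u,B')>2^j\lambda r'$. For these balls $\Lambda B'\subset\Lambda B$. The induction hypothesis and the covering lemma, applied to the balls $\Lambda B'$, give
\begin{equation}\label{e.V}
(2^j\lambda)^s\mu(V_j)\le CA\mathcal I\qquad\text{for }j\ge1 .
\end{equation}
Choose $0<c_0\le\gamma_0/2$ so that every ball of radius $r/12$ centered in $3\tau B$ has measure greater than $c_0\mu(B)$. If $\mu(V_k)>c_0\mu(B)$, then \eqref{e.V} gives $\lambda^s\mu(B)\le C2^{-k}A\mathcal I$.

Suppose that $\mu(V_k)\le c_0\mu(B)$, and let $j\ge k$. By Lemma \ref{l.quantile}(i),
\[
|u(y)-u(z)|\le2^{j+3}\lambda\varrho(y,z)\qquad\text{for }y,z\in\tau'B\setminus V_j\text{ with }\varrho(y,z)\le r/4 .
\]
Any two points of $\tau B\setminus V_j$ are joined by a geodesic in $3\tau B$. Divide it into a bounded number of steps of $\varrho$-size at most $r/12$, and move the intermediate points out of $V_k$ by less than $r/12$. This shows that $u$ is $C2^j\lambda$-Lipschitz on $\tau B\setminus V_j$.

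Let $h$ be given by Lemma \ref{l.trunc} for the sets $V_j\cup(X\setminus\tau B)$, $k\le j<2k$. Since $h=u$ on $B\setminus V_k$, we have $\omega_{\gamma_0/2}(h,B)>\lambda r$. By \eqref{e.cheb}, (D1) and \eqref{e.V},
\[
\lambda^p\mu(B)\le Ck^{-p}\sum_{j=k}^{2k-1}(2^j\lambda)^p\mu(V_j)+C(4^k\lambda)^{p-s}\mathcal I\le C\lambda^{p-s}\big(k^{1-p}A+1\big)\mathcal I ,
\]
because $4^{k(p-s)}=4$. Choosing first $k$ and then $A$ large, we obtain \eqref{e.ind} in both cases.

By \eqref{e.ind} and Lemma \ref{l.quantile}(i), the function $C(M_\mu(g^s\one_{5\Lambda B}))^{1/s}$ is a Haj{\l}asz gradient of $u$ on $B$. By the maximal theorem, (D1) therefore holds with every exponent $t\in(s,p)$ and a larger dilation.

Finally we use \cite[Theorem 3.6]{KLVZ}. It states that in a geodesic space the inequality in (D1), with exponent $t$, implies the $(q',t)$-Poincar\'e inequality without dilation for the same pair $u,g$ and all $1\le q'<Qt/(Q-\beta t)$, provided that $Q\ge\log_2c_\mu$ and $Q>\beta t$. Fix such a $Q>\beta p$. For $t$ close to $p$ we may take $q'=p$, which gives \eqref{e.kz}. Every ball with $2B\subset B_0$ on which $u$ is not constant lies in $Z=\{M^\sharp_{B_0}u>0\}$. Hence $M^\sharp_{B_0}u\le C(M_\mu(g^t\one_Z))^{1/t}$, and \eqref{e.local} follows.
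\end{proof}

\section{Examples}

\subsection{Comparison with Muckenhoupt and admissible weights}
In this subsection we use the Euclidean structure. On $\R$, the estimate $(\mathrm S_p)$ is equivalent to $w\in A_p$. Sufficiency follows from $M^\sharp u\le CM_\mu(|u'|)$. For necessity, apply \eqref{e.cap} to the two intervals of length $|I|$ adjacent to an interval $I$. Their capacity is at most $(\int_Iw^{-1/(p-1)}\,dx)^{1-p}$.

In higher dimensions the classes differ. The weights $|x|^a$, $a>-n$, are doubling and support a $(1,p)$-Poincar\'e inequality \cite{HKM}, so they satisfy (P). By Theorem \ref{t.general}, they satisfy $(\mathrm S_p)$ exactly when $a<p$. They belong to $A_p$ exactly when $a<n(p-1)$.

\begin{example}\label{x.slit}
Let $n\ge2$, $\Sigma=[-1,1]^{n-1}\times\{0\}$, $\Delta=\dist(\cdot,\Sigma)$ and $w=\min\{1,\Delta\}^a$, where $p-1<a<p$. This weight supports no $(1,p)$-Poincar\'e inequality. Indeed, on small balls centered at the origin, the functions $\min\{1,(x_n)_+/s\}$ have energy $O(s^{a+1-p})$ as $s\to0$, while their oscillation does not tend to zero.

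Nevertheless $(\mathrm S_p)$ holds. Since $w_{B(x,r)}$ is comparable to $\min\{1,r+\Delta(x)\}^a$, condition (G) is valid. By Lemma \ref{l.growth}(ii), it is enough to find a Haj{\l}asz gradient of $u$ whose norm in $L^p(\nu)$ is at most $C\|\nabla u\|_{L^p(\nu)}$.

Fix a ball $B\supset\{\Delta\le1\}$ and a smooth cutoff $\eta$ that equals $1$ on $B$ and is supported in $2B$. Let $b$ be the mean of $u$ on the connected annulus $2B\setminus B$. Put $v=\eta(u-b)$ and $\tilde v=(1-\eta)(u-b)$. By the Poincar\'e inequality on the annulus,
\[
\|\nabla v\|_{L^p(\nu)}+\|\nabla\tilde v\|_{L^p(dx)}\le C\|\nabla u\|_{L^p(\nu)} .
\]
The function $\tilde v$ has the Haj{\l}asz gradient $CM_\mu(|\nabla\tilde v|)$, which has the required bound because $w\le1$.

For compactly supported $f$ and $e\ge0$, integration by parts gives Hardy's inequality
\[
\int_0^\infty|f|^p(s+e)^{a-p}\,ds\le\Big(\frac p{a-p+1}\Big)^p\int_0^\infty|f'|^p(s+e)^a\,ds .
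\]
Applied on vertical half-lines, it yields $\|v/\Delta\|_{L^p(\nu)}\le C\|\nabla v\|_{L^p(\nu)}$. Now
\[
C|v|/\Delta+Cw^{-1/p}M_\mu(w^{1/p}|\nabla v|),
\]
taken to be infinite on $\Sigma$, is a Haj{\l}asz gradient of $v$ with the required bound. The first term handles the pairs with $10|x-y|\ge\max\{\Delta(x),\Delta(y)\}$. For the other pairs the usual local pointwise inequality applies, on balls where $w$ is comparable to a constant.
\end{example}

\subsection{One scale does not suffice for all structures}
The last example reflects the different behavior of the Haar system in Besov and Triebel--Lizorkin spaces; see \cite{SU}.

\begin{example}\label{x.dyadic}
Let $X=[0,1)$ with the Lebesgue measure, $w=1$ and $\beta p<1$. Let $\Delta(x,y)\ge|x-y|$ be the length of the smallest dyadic interval containing $x\ne y$. Declare that $g\in\D(u)$ if
\[
|u(x)-u(y)|\le\Delta(x,y)^\beta\big(g(x)+g(y)\big)\qquad\text{for all }x\ne y .
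\]
This is a gradient structure, and (G) holds.

Let $E_j$ be the dyadic conditional expectations and $d_j=E_{j+1}u-E_ju$. Then $\|d_j\|_p+\|u-E_ju\|_p\le C2^{-j\beta}\|g\|_p$, and $d_j$ is constant on dyadic intervals of length $2^{-j-1}$. For $2^{-N-1}<h\le2^{-N}$ it follows that
\[
\|u(\cdot+h)-u\|_{L^p(0,1-h)}\le C\Big(2^{-N\beta}+\sum_{j<N}(2^jh)^{1/p}2^{-j\beta}\Big)\|g\|_p\le Ch^\beta\|g\|_p .
\]
Thus the analogue of \eqref{e.pp} holds, and so does (P) for balls of equal radii.

However, $(\mathrm S_t)$ fails for all $t\le p$. Let $x_j$ be the binary digits of $x$, and put $f(x)=\sum_{j=1}^N(-1)^j2^{-j\beta}x_j$. Then $|f(x)-f(y)|\le C\Delta(x,y)^\beta$. At an odd multiple $z$ of $2^{-j}$, where $j\le N$, the function $f$ has a jump of size
\[
2^{-j\beta}\Big(1-\sum_{l=1}^{N-j}(-1)^l2^{-l\beta}\Big)\ge2^{-j\beta}.
\]
For large $m$, the mean oscillation of $f$ on $B(z,2^{-j-m})$ is therefore at least $c2^{-j\beta}$. Almost every $x$ has a digit $1$ followed by $m$ zeros, so these balls cover half of $X$ when $N$ is large.

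Obtain $u\in\Lip_\beta(X)$ from $f$ by linear interpolation on intervals of length $\eta$ around the jumps, and let $E$ be the union of these intervals. Then $g=C+C\eta^{-\beta}\one_E\in\D(u)$ and $\|g\|_p^p\le C+C2^N\eta^{1-\beta p}$. For small $\eta$ we get $\|g\|_p\le C$, whereas $M^\sharp u\ge c2^{m\beta}$ on half of $X$. Since $m$ is arbitrary, $(\mathrm S_t)$ fails.
\end{example}

\end{document}
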